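# Short Refutations of Hard Instances for Strong ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the standard instances witnessing Strong ETH for regular resolution cannot witness it for general resolution. Every unsatisfiable XORified $k$-CNF on $n$ variables has a resolution refutation of size about $5^{n/3}<1.71^n$ when the XOR gadget is large. For arbitrary symmetric gadgets the size is about $3^{n/2}<1.74^n$. These bases depend neither on $k$ nor on the underlying formula. The bounds apply to the formulas of Beck and Impagliazzo and of Bonacina and Talebanfard, which require regular refutations of size $2^{(1-\epsilon)n}$. We also obtain savings independent of $k$ for all gadgets with linear-size formulas and for parities with bounded overlap. For arbitrary $\ell$-bit gadgets we obtain savings $\Omega(\log\ell/\ell)$. All the bounds come from a construction that turns decision lists into resolution refutations.

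## 1 Introduction

The Strong Exponential Time Hypothesis (Strong ETH) of Impagliazzo and Paturi [IP01] asserts that the *savings* of $k$-SAT algorithms tend to zero as $k$ grows. Here a cost of $2^{(1-\gamma)n}$ on $n$ variables has savings $\gamma$. For a fixed class of algorithms one can try to prove this unconditionally. For example, Pudlák, Scheder and Talebanfard [PST16] constructed formulas on which PPSZ with bounded-width resolution has savings $O(\log k/k)$.

Subexponential algorithms for $k$-SAT were announced in October 2026 (see [G26]), followed by subexponential $\mathsf{TC}^0$-Frege refutations [US26]. These rely on algebraic cancellation. They leave open the question for resolution, the proof system behind clause-learning solvers: *are there, for every $\epsilon>0$, unsatisfiable $k$-CNFs that require resolution size $2^{(1-\epsilon)n}$?* Pudlák and Impagliazzo [PI00] answered this for tree-like resolution. Beck and Impagliazzo extended their result to regular resolution.

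**Theorem 1.1 ([BI13]).** *For every $\epsilon>0$ there is a $k$ for which some unsatisfiable $k$-CNFs require regular resolution size $2^{(1-\epsilon)n}$.*

They also proved a lower bound of $(3/2)^{(1-\epsilon)n}$ for general resolution, which remains the best we know of. Their instances are linear systems over $\mathbb F_p$ in which each unknown is replaced by a sum of Boolean variables.

Bonacina and Talebanfard relaxed regularity by means of *XORification*, which replaces each variable by the parity of $\ell$ new variables.

**Theorem 1.2 ([BT17]).** *For large $k$ and $n$ there are unsatisfiable XORified $k$-CNFs that require resolution size $2^{(1-\tilde O(k^{-1/4}))n}$ if at most $\delta_k n$ variables are resolved more than once on each path, for a suitable $\delta_k=\tilde O(k^{-1/4})$.*

Efremenko and Itsykson [EI25] used independent random gadgets to prove a $2^{(1-\epsilon)n}$ bound for refutations of depth at most $n$, even in resolution over parities.

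It is natural to hope that a better analysis of the formulas in Theorems 1.1 and 1.2 would remove the restrictions on the refutation. We show that this is impossible. Call a formula a *$k$-lift* if it is obtained by substituting functions $g_1,\dots,g_m$, the *gadgets*, into an arbitrary system of constraints, so that each constraint involves at most $k$ Boolean variables. Section 2 gives the formal definition.

**Theorem 1.3.** *Let $F$ be an unsatisfiable $k$-lift on $n$ variables with disjoint gadgets of $\ell\ge2$ variables each.*

1. *If the gadgets are parities, then $F$ has a resolution refutation of size at most*
$$2^{k+3}\cdot\min\{3^{n/2},\ 1.06^{n/\ell}\,5^{n/3}\}.$$
2. *If the gadgets are symmetric functions with any range, then $F$ has a resolution refutation of size at most*
$$2^{k+2}\cdot1.16^{n/\ell}\,3^{n/2}.$$

*In both cases the depth is $O(kn)$.*

Part 1 covers the formulas of Theorem 1.2, and part 2 covers the encoded linear systems of [BI13]. Thus XORification, which pushes the regular size of suitable formulas towards $2^n$, caps the general size of every formula at $2^{k+3}3^{n/2}$. The restriction on the refutation in Theorem 1.2 cannot be dropped for those formulas, or even replaced by a depth bound of $O(kn)$.

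One might try to escape by using less symmetric gadgets, or by letting the parities overlap. The next two theorems limit both options.

**Theorem 1.4.** *For every integer $t\ge1$ there is a $\delta>0$ with the following property. Let $F$ be an unsatisfiable $k$-lift on $n$ variables with disjoint Boolean gadgets of $\ell\ge2$ variables. Suppose that each gadget has a formula with at most $t\ell$ leaves over the full binary basis. Then $F$ has a resolution refutation of size at most $2^{k+\ell+(1-\delta)n}$.*

**Theorem 1.5.** *For every integer $t\ge1$ there are $\gamma,\delta>0$ with the following property. Let $F$ be an unsatisfiable $k$-lift on $n$ variables whose gadgets are at most $\gamma n$ parities, with each variable in at most $t$ of them. Then $F$ has a resolution refutation of size $O_t(2^{k+(1-\delta)n})$.*

Even with no assumption on the gadgets, resolution saves a polynomial factor on each of them.

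**Theorem 1.6.** *Every unsatisfiable $k$-lift on $n$ variables with disjoint Boolean gadgets of $\ell$ variables has a resolution refutation of size at most $2^{k+\ell+(1-\gamma_\ell)n}$, where $\gamma_\ell=(\frac12-o(1))\frac{\log\ell}{\ell}$.*

**We do not settle Strong ETH for general resolution.** The savings in Theorem 1.6 tend to zero, so the random gadgets of [EI25] remain candidates. Section 6 shows that proving them hard requires a direct product theorem for decision lists.

**The method.** The usual intuition is that a refutation can know a parity only by remembering all of its bits. However, a general refutation may *presume* the value of a gadget, as long as discovering that the presumption is wrong counts as progress. For example, it can presume that two bits differ while remembering neither. If it later finds them equal, it records their value and starts again. This uses three states in place of four. Decision lists describe such schemes in general.

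Decision lists are due to Rivest [R87]. The count $5^{n/3}$ also occurs in the threshold-of-AND circuits for parity of Basu, Bhatnagar, Gopalan and Lipton [BBGL08]. With one-bit blocks, our induction reduces to the classical completeness argument for hyperresolution [R65]. Our contribution is to use short lists to obtain refutations with exponentially fewer than $2^n$ clauses, and to construct the lists in Sections 4 and 5.

## 2 Notation and Preliminaries

Logarithms are binary. A *restriction* is a partial assignment. For a restriction $\rho$, let $C_\rho$ be the clause falsified by exactly the assignments that extend $\rho$. A resolution step derives $C\vee D$ from $C\vee x$ and $D\vee\neg x$. The *size* of a derivation is its number of steps, and its *depth* is the length of its longest path. We use the following standard fact.

**Proposition 2.1.** *Suppose that a decision tree of depth $d$ queries variables unset by $\rho$, and that at each leaf the resulting extension of $\rho$ falsifies an available clause. Then a subclause of $C_\rho$ can be derived from the available clauses in fewer than $2^d$ steps and depth at most $d$.*

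*Proof.* Work upwards, labelling each node with a clause falsified there. If both children's clauses contain the queried variable, resolve them. Otherwise keep a clause that does not contain it. ∎

A *feature* is a function $f$ with finite range, together with a set of variables $\operatorname{supp}(f)$ that determines its value.

**Definition 2.2.** A CNF $F=\bigwedge_e F_e$ is a *$k$-lift* over features $f_1,\dots,f_M$ if for each $e$ there is a set $I_e\subseteq[M]$ such that:

- the set $S_e=\bigcup_{j\in I_e}\operatorname{supp}(f_j)$ has at most $k$ elements;
- $F_e$ is a CNF over $S_e$;
- the truth value of $F_e$ is determined by $(f_j(x))_{j\in I_e}$.

In Theorems 1.3–1.6 the features are the gadgets. *Disjoint* means that their supports partition the variables. If each feature is replaced by smaller features that determine it and whose supports have the same union, then $F$ is also a $k$-lift over the new features.

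**Definition 2.3.** A *decision list* of length $L$ for $h:\{0,1\}^B\to\Sigma$ is a sequence of rules $(\rho_1,a_1),\dots,(\rho_L,a_L)$. Each $\rho_j$ is a restriction on $B$, and $\rho_L$ is empty. We say that $x$ *matches* rule $j$ if it extends $\rho_j$. We require $h(x)=a_j$ for the first rule $j$ that $x$ matches. The minimum length is denoted $\operatorname{DL}(h)$.

We may assume that all labels $a_j$ lie in the image of $h$, since a rule that is never the first match can be relabelled.

## 3 Parities and Symmetric Gadgets: Proof of Theorem 1.3

All our refutations come from the next lemma.

**Lemma 3.1 (Lists Give Refutations).** *Let $F$ be an unsatisfiable $k$-lift over some features. Partition the variables into blocks $B_1,\dots,B_r$ of size at most $b$, so that each feature is supported inside one block. Let $h_i$ be the tuple of features in block $i$, and let $L_i=\operatorname{DL}(h_i)$. Then $F$ has a resolution refutation of size at most*
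$$2^{k+b}\prod_{i=1}^r L_i$$
*and depth at most $(k+b)\bigl(1+\sum_i(L_i-1)\bigr)$.*

*Proof.* Let $(\rho_{i,j},a_{i,j})_{j\le L_i}$ be a shortest list for $h_i$. A *state* is a tuple $s\in[L_1]\times\dots\times[L_r]$. Its restriction is
$$\rho_s=\rho_{1,s_1}\cup\dots\cup\rho_{r,s_r}.$$
We process the states in increasing order of $\sum_i s_i$, and for each we derive a subclause $D_s$ of $C_{\rho_s}$. The last state has the empty restriction, so it gives the empty clause.

Fix $s$. The blocks are disjoint and every label is attained, so there is a full assignment $y$ with $h_i(y)=a_{i,s_i}$ for all $i$. It need not extend $\rho_s$. Since $F$ is unsatisfiable, $y$ falsifies some $F_e$.

Starting from $\rho_s$, query all unset variables of $S_e$. Let $\alpha$ be a resulting restriction. It determines each feature $f_j$ with $j\in I_e$.

*Case 1: all these features have the same values under $\alpha$ and $y$.* Then $\alpha$ falsifies $F_e$. As $\alpha$ sets all of $S_e$, it falsifies a clause of $F$.

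*Case 2: one of these features has different values under $\alpha$ and $y$.* Let $B_i$ be its block. Query the unset variables of $B_i$, and let $\beta$ be a resulting restriction. Then $h_i(\beta)\ne a_{i,s_i}$, although $\beta$ matches rule $s_i$ of the $i$th list. Hence the first rule it matches has an index $u<s_i$. Let $s'$ be $s$ with $s_i$ replaced by $u$. The restriction $\beta$ extends $\rho_{s'}$, so it falsifies $D_{s'}$, which has already been derived.

This decision tree has depth at most $k+b$. Proposition 2.1 yields $D_s$ in fewer than $2^{k+b}$ steps. Summing over the states gives the size bound. The depth bound follows because $\sum_i s_i$ takes $1+\sum_i(L_i-1)$ values. ∎

*Proof of Theorem 1.3.* For part 1, write $\ell=3a+2c$ with $a\ge0$ and $c\in\{0,1,2\}$. Split each gadget into $a$ triples and $c$ pairs. Take these as blocks and their parities as features. A triple has the list
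$$100\mapsto1,\quad010\mapsto1,\quad001\mapsto1,\quad111\mapsto1,\quad{*}{*}{*}\mapsto0,$$
and a pair has the list $10\mapsto1,\ 01\mapsto1,\ {*}{*}\mapsto0$.

Each gadget therefore contributes $5^a3^c$ to the product in Lemma 3.1. This is at most $3^{\ell/2}$, because $5<3^{3/2}$. It is also at most
$$5^{\ell/3}\bigl(3/5^{2/3}\bigr)^2<1.06\cdot5^{\ell/3}.$$
Apply the lemma with $b=3$.

For part 2, split each gadget into pairs and at most one single variable. Take the integer sum of each block as its feature. These sums determine any symmetric gadget. A pair has the list
$$00\mapsto0,\quad11\mapsto2,\quad{*}{*}\mapsto1,$$
and a single variable has a list of length two. Each gadget contributes at most $(2/\sqrt3)\,3^{\ell/2}<1.16\cdot3^{\ell/2}$. Apply the lemma with $b=2$.

In both parts $\sum_i(L_i-1)\le4n/3$, which gives the depth bound. ∎

## 4 Gadgets with Local Structure: Proofs of Theorems 1.4 and 1.5

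### 4.1 Local Maps Have Short Lists

In Section 3 the features had disjoint supports. We now allow overlaps. We presume that every feature has the same value as at a fixed reference point, and we record the variables of the features for which this is false.

**Lemma 4.1.** *Let $f=(f_1,\dots,f_M)$ be a tuple of features on $N$ variables. Suppose that each feature takes at most $w$ values and has support of size at most $s$, and that each variable lies in at most $d$ supports. Put $\theta=w^{-d}/2$. Then*
$$\operatorname{DL}(f)\le2^{M+(1-\theta)N}+2^N\exp\!\left(-\frac{2\theta^2N}{d^2s^2}\right).$$

*Proof.* Given a reference point $y$, let $W(x)=\{j:f_j(x)\ne f_j(y)\}$. Let $U(x)$ be the set of variables outside $\bigcup_{j\in W(x)}\operatorname{supp}(f_j)$.

The features containing a given variable jointly take at most $w^d$ values. For independent uniform $x$ and $y$, they therefore all agree with probability at least $w^{-d}$. Fix $y$ with $\mathbb E_x|U(x)|\ge2\theta N$. Flipping one bit of $x$ changes $|U(x)|$ by at most $ds$. McDiarmid's bounded differences inequality gives
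$$\Pr_x\bigl[|U(x)|<\theta N\bigr]\le\exp\!\left(-\frac{2\theta^2N}{d^2s^2}\right).\tag{1}$$

Let $\rho_x$ be the restriction of $x$ to the complement of $U(x)$. The pair $(W(x),\rho_x)$ determines $f(x)$. Create one rule $(\rho_x,f(x))$ for each distinct pair, and sort the rules by decreasing $|W(x)|$. The last rule comes from $x=y$ and has the empty restriction.

To check correctness, suppose that the first rule matched by $x'$ is that of $x$. Then $f_j(x')=f_j(x)$ for all $j\in W(x)$, so $W(x')\supseteq W(x)$. The point $x'$ also matches its own rule, so $|W(x')|\le|W(x)|$. Thus $W(x')=W(x)$, and $f(x')=f(x)$.

There are at most $2^M2^{(1-\theta)N}$ rules with $|U(x)|\ge\theta N$. The number of other rules is at most the number of points with $|U(x)|<\theta N$, which is bounded by (1). ∎

### 4.2 Linear-Size Formulas

We need a version of the standard decomposition of a binary tree into small pieces. Its proof is in the appendix.

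**Lemma 4.2.** *Consider a formula with $\Lambda$ leaves over the full binary basis, and an integer $\sigma\ge1$. There are at most $4\Lambda/\sigma+1$ disjoint sets of at most $2\sigma$ leaves each, and a function with at most four values on the leaves of each set, such that these functions determine the output.*

*Proof of Theorem 1.4.* By Lemma 3.1, with one block per gadget, it suffices to prove $\operatorname{DL}(g)\le2^{(1-\delta)\ell}$ for each gadget $g$.

Let $Z$ be the set of variables that label more than $2t$ leaves of the formula for $g$. Then $N:=\ell-|Z|\ge\ell/2$. Put $\theta=4^{-2t}/2$ and apply Lemma 4.2 with $\sigma=16t/\theta$.

After any assignment to $Z$, we have at most
$$4t\ell/\sigma+1\le\theta N/2+1$$
features on $N$ variables, and they determine $g$. They satisfy Lemma 4.1 with $w=4$, $s=2\sigma$ and $d=2t$. Hence the restricted gadget has a list of length at most $3\cdot2^{(1-2\delta_0)N}$, where $\delta_0>0$ depends only on $t$.

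Add the assignment of $Z$ to every rule, concatenate the lists over all assignments, and make the final restriction empty. This gives
$$\operatorname{DL}(g)\le3\cdot2^{(1-\delta_0)\ell},$$
which is at most $2^{(1-\delta_0/2)\ell}$ when $\ell\ge4/\delta_0$.

For the finitely many smaller $\ell\ge2$, list the points on which $g$ takes its less frequent value and add a default rule. This has length at most $2^{\ell-1}+1\le\frac34\,2^\ell$. A sufficiently small $\delta$ covers both cases. ∎

### 4.3 Overlapping Parities

*Proof of Theorem 1.5.* Put $\theta=2^{-t}/2$ and $s=4t/\theta$. Lemma 4.1 provides a $\delta_0>0$, depending only on $t$, with the following property. Any tuple of at most $\theta N/2$ parities on $N$ variables, each of size at most $s$ and with each variable used at most $t$ times, has a list of length at most $2\cdot2^{(1-\delta_0)N}$.

Set $r=\lceil2/\delta_0\rceil$ and $\gamma=\theta/(8r)$. We may assume that there is at least one gadget, so $n\ge1/\gamma\ge r$. Split the variables into $r$ blocks of nearly equal size. Each block then has $N\ge n/(2r)$ variables.

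Intersect the support of each gadget with each block. Cut each intersection into pieces of size $s$ and at most one smaller piece. The parities of the pieces determine the gadgets. A block contains at most
$$tN/s+\gamma n\le\theta N/2$$
pieces. Lemma 3.1 now gives a refutation of size at most
$$2^{k+n/r+1}\cdot2^r\cdot2^{(1-\delta_0)n}=O_t\bigl(2^{k+(1-\delta_0/2)n}\bigr).\qquad∎$$

## 5 Arbitrary Gadgets: Proof of Theorem 1.6

The theorem follows from Lemma 3.1 and the following bound.

**Lemma 5.1.** *Every $g:\{0,1\}^\ell\to\{0,1\}$ satisfies $\operatorname{DL}(g)=O\bigl(2^\ell\log\ell/\sqrt\ell\bigr)$.*

The idea is to presume that a group of variables contains exactly one 1. Any set of positions for that 1 can then be selected by a restriction.

*Proof.* Assume $\ell\ge16$. Put $h=\lfloor\sqrt\ell/2\rfloor$ and choose $q=\lfloor\sqrt\ell\rfloor$ disjoint groups of $2h$ variables. A group is *balanced* under $x$ if it contains exactly $h$ ones. The *type* of $x$ is the index of its first balanced group, or $q+1$ if there is none.

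A group is balanced with probability $\binom{2h}h4^{-h}\ge1/(2\sqrt h)$. So at most $2^\ell e^{-q/(2\sqrt h)}$ points have type $q+1$.

There is a family $\mathcal A$ of $(h-1)$-subsets of $[2h]$ such that every $h$-subset contains a member of $\mathcal A$, and
$$|\mathcal A|\le\binom{2h}h\frac{1+\ln h}{h}.$$
To obtain it, select each $(h-1)$-subset with probability $(\ln h)/h$. Each $h$-subset is uncovered with probability at most $1/h$. Add one set for each uncovered $h$-subset. The expected size satisfies the bound.

The list begins with a separate rule for each point of type $q+1$. It continues with the rules for types $i=q,q-1,\dots,1$, in this order. There is one rule of type $i$ for each triple $(u,A,a)$, where:

- $u$ assigns all variables outside group $i$ and makes groups $1,\dots,i-1$ unbalanced;
- $A\in\mathcal A$, viewed as a subset of group $i$;
- $a\in\{0,1\}$.

Let $P$ be the set of positions $v\notin A$ in group $i$ with $g(u,\mathbf 1_{A\cup\{v\}})=a$. The rule fixes $u$, sets $A$ to 1, leaves $P$ free, and sets the rest of group $i$ to 0. Its label is $a$.

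Consider a point matching this rule. If it has exactly one 1 in $P$, then it has type $i$ and value $a$. Otherwise group $i$ is unbalanced, and its type exceeds $i$. Conversely, every point of type $i$ matches a rule of type $i$, by the choice of $\mathcal A$. Hence the first rule matched by any point has that point's type and the correct label. We append an empty rule to end the list.

The number of rules of type $i\le q$ is at most $2(1+\ln h)/h$ times the number of points of type $i$. The total length is therefore at most
$$2^\ell\left(\frac{2(1+\ln h)}h+e^{-q/(2\sqrt h)}\right)+1=O\!\left(\frac{2^\ell\log\ell}{\sqrt\ell}\right).\qquad∎$$

With one list per gadget, the order $\log\ell/\ell$ cannot be improved. There are at most $(2\cdot3^\ell)^L$ Boolean lists of length $L$. Thus almost every $g$ has $\operatorname{DL}(g)\ge2^\ell/(3\ell)$.

## 6 What a Lower Bound Would Have to Show

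Lemma 3.1 also allows one list to serve several gadgets at once. Write
$$g^r(x_1,\dots,x_r)=(g(x_1),\dots,g(x_r)).$$

**Corollary 6.1.** *Fix $k$ and a gadget $g$ on $\ell$ bits. Suppose that, for infinitely many $n$, some unsatisfiable $k$-lift with disjoint copies of $g$ requires resolution size $2^{(1-\epsilon)n}$. Then $\operatorname{DL}(g^r)\ge2^{(1-\epsilon)r\ell}$ for every $r$.*

*Proof.* Group the gadgets into blocks of $r$, with at most one smaller block. Lemma 3.1 gives a refutation of size at most $2^{k+2r\ell}\operatorname{DL}(g^r)^{n/(r\ell)}$. Let $n$ tend to infinity. ∎

The same argument applies to distinct gadgets of a fixed size, since there are only finitely many and equal ones can be grouped together. For each $r$, at least one of the gadgets must then satisfy the conclusion.

Counting proves the required bound for a random gadget when $r=1$. We do not know it for large $r$. Any proof of Strong ETH for general resolution by lifting with disjoint gadgets must establish it.

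## A Remaining Proof from Section 4

*Proof of Lemma 4.2.* Call a node *heavy* if its subformula has more than $\sigma$ leaves. If the root is not heavy, use the whole formula as a single function. Otherwise the heavy nodes form a tree.

A heavy node with no heavy child has between $\sigma+1$ and $2\sigma$ leaves below it. These leaf sets are disjoint, so there are at most $\Lambda/\sigma$ such nodes. Take the value of each as one of our functions.

There are fewer than $\Lambda/\sigma$ heavy nodes with two heavy children. The remaining heavy nodes have exactly one heavy child, and they form at most $2\Lambda/\sigma$ maximal paths. Each node on such a path has a side subformula with at most $\sigma$ leaves.

Cut each path greedily into segments whose side subformulas contain between $\sigma+1$ and $2\sigma$ leaves in total, allowing the last segment to contain fewer. There are at most $3\Lambda/\sigma$ segments. Once its side leaves are assigned, a segment computes a map $\{0,1\}\to\{0,1\}$ from the value entering at its bottom to the value at its top. Take this map, which has four possible values, as the function for that segment.

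We have chosen at most $4\Lambda/\sigma$ functions on disjoint leaf sets. Evaluating the heavy tree upwards shows that they determine the output. ∎
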